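\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\su}{\mathfrak{su}_3}
\newcommand{\Sk}{\operatorname{Sk}}
\newcommand{\Foam}{\mathbf{Foam}}
\newcommand{\Mat}{\mathbf{Mat}}
\newcommand{\Kar}{\mathbf{Kar}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\B}{\mathcal B}
\newcommand{\ev}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}

\title{On the decategorification of $\su$ foams on a surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
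We show that Khovanov's $\su$ foam category, on any compact oriented surface and over any nonzero commutative ring, decategorifies to the $\su$ skein module of the surface. For the disc this is a theorem of Morrison and Nieh.

We also compute the Grothendieck group of the Karoubi envelope, for every surface and every ring. Over $\Z$ or a field it is again the skein module, except on the sphere.

Finally, over any field and away from the sphere and torus, we show that each non-elliptic web has exactly one new indecomposable summand. Its other summands come from webs obtained by unzipping edges and capping or fusing circles. In the disc, this proves a conjecture of Morrison and Nieh with the order they proposed.
\end{abstract}

\tableofcontents

\section{Introduction}

Khovanov \cite{Kh} categorified the $\su$ link invariant using foams, which are singular cobordisms between the trivalent graphs (`webs') of Kuperberg's spider \cite{Ku}. Morrison and Nieh \cite{MN} gave a local version of the theory. They proved that for webs in a disc, the split Grothendieck group of the foam category is the spider: the $\Z[q^{\pm1}]$-module spanned by webs, modulo
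\begin{equation}\label{eq:spider}
\begin{aligned}
\text{circle}&=q^2+1+q^{-2},\\
\text{digon}&=(q+q^{-1})\cdot\text{edge},\\
\text{square}&=\text{the sum of its two smoothings}.
\end{aligned}
\end{equation}

They also noticed that an irreducible (`non-elliptic') web can decompose in the Karoubi envelope. They conjectured \cite[\S5.5]{MN} that the Grothendieck group is nevertheless unchanged, and that each non-elliptic web has one new summand, the others coming from smaller webs. As the likely meaning of `smaller' they suggested the order generated by capping circles and unzipping edges. Mackaay, Pan and Tubbenhauer \cite{MPT} proved the conjecture in characteristic zero for a lexicographic order, which depends on a base point. Robert \cite{R1} gave another computation of the Grothendieck group over $\mathbb Q$.

The relations \eqref{eq:spider} make sense on any oriented surface $\Sigma$, where they define the skein module $\Sk(\Sigma)$. Likewise foams in $\Sigma\times[0,1]$, with coefficients in a commutative ring $S$, form a category $\Foam_S(\Sigma)$. Queffelec and Wedrich \cite{QW} decategorified the $\mathfrak{gl}_2$ analogue of this category. The known $\su$ arguments are tied to the disc: they use the finite rank of morphism spaces, or skew Howe duality.

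We'll treat all surfaces and all rings. Theorem \ref{thm:main} says that for $S\ne0$
\begin{align*}
K_0(\Mat\,\Foam_S(\Sigma))&\cong\Sk(\Sigma)&&\text{for every }\Sigma,\\
K_0(\Kar\,\Foam_S(\Sigma))&\cong K_0(S)\otimes_\Z\Sk(\Sigma)&&\text{for }\Sigma\neq S^2,T^2.
\end{align*}
It also gives the answer for the two remaining surfaces. On the torus the second formula holds whenever $S$ is regular noetherian. On the sphere it is false: over $\mathbb C$ the left side has rank three and the right side has rank one.

Theorem \ref{thm:karoubi} proves the triangularity part of the conjecture, over every field and on every surface other than those two. In the disc the order is exactly the one generated by caps and unzips. On a general surface we obtain a basis of $\Sk(\Sigma)$ which is permuted by the mapping class group and in which all webs expand positively. For the disc and $S=\mathbb C$ it is the dual canonical basis, by \cite{MPT}.

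The proofs use no representation theory. In \S\ref{sec:spanning} we write the degree of a foam as a sum of contributions from its facets. This shows that a foam of non-positive degree either begins with an unzip, or ends with a zip, or is `flat', and flat foams can be classified by $3$-manifold topology. We then have to show that the identity of a non-elliptic web doesn't factor through simpler webs. In \S\ref{sec:identity} we construct a functional detecting this when the web has no short cycles, and remove that hypothesis by working modulo $p$ in a cover of $p$-power degree. We draw the conclusions in \S\ref{sec:decat}, leaving the calculations for the torus and the sphere to \S\ref{sec:calc}.

\section{Preliminaries}

Throughout, $I=[0,1]$, and $\Sigma$ is a compact connected oriented surface with a fixed finite set $P$ of signed points on its boundary. Both $P$ and $\partial\Sigma$ may be empty, and we suppress $P$ from the notation.

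\subsection{Webs on a surface}

A \emph{web} is an oriented graph properly embedded in $\Sigma$, with boundary $P$, whose interior vertices are trivalent sources and sinks. From now on `vertex' means interior vertex. We allow vertexless circles, and don't count them as edges. A web is \emph{non-elliptic} if none of its faces is an interior disc with fewer than six corners. Such a face is always bounded by an embedded circle, digon or square.

The \emph{complexity} of a web is the pair
\[
\kappa(w)=(\text{number of vertices},\ \text{number of circles}),
\]
ordered lexicographically. The relations \eqref{eq:spider} lower it, so non-elliptic webs span $\Sk(\Sigma)$. Call two non-elliptic webs \emph{equivalent} if they differ by isotopies and swaps of adjacent parallel circles. Equivalent webs are equal in $\Sk(\Sigma)$: take two parallel circles joined by two rungs, and resolve either of the two squares. Fix a set $\B$ of representatives for the equivalence classes.

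If $\Gamma$ is a closed component of a web, let $\Sigma_\Gamma$ be its regular neighbourhood together with all complementary discs.

\begin{lem}\label{lem:euler}
Let $w$ be non-elliptic.
\begin{enumerate}
\item[(a)] No closed component of $w$ lies in a disc, and no closed non-backtracking walk of length less than six is null-homotopic.
\item[(b)] If $\Gamma$ is a closed component with vertices, then either $\chi(\Sigma_\Gamma)<0$, or $\Sigma$ is a torus tiled by the hexagonal faces of $\Gamma=w$. In the second case we call $w$ a \emph{honeycomb}.
\end{enumerate}
\end{lem}

\begin{proof}
Write $n_f$ for the number of corners of a face. By Euler's formula, $\sum(6-n_f)$ is positive when summed over the bounded faces of a connected closed plane web. Applying this to an innermost component gives the first claim. A null-homotopic short walk gives an embedded cycle of length $k<6$ in the universal cover. The same sum over the faces inside this cycle is at least $6-k$, which gives the second claim.

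For (b), the complementary discs of $\Gamma$ are faces of $w$, by (a). If there are $D$ of them and $\Gamma$ has $V$ vertices, then $6D\le 3V$ and $\chi(\Sigma_\Gamma)=D-V/2\le0$. Equality means that every corner lies in a hexagonal disc.
\end{proof}

We'll also use webs in a rectangle, with endpoints on the top and bottom, composed by stacking. A \textsf{U} is an arc joining two adjacent points. A \textsf{Y} is a vertex attached to two adjacent points. An \textsf{H} is a rung between two adjacent strands, and exchanges a $+$ with a $-$. Each is padded with vertical strands. The next lemma is a form of Kuperberg's curvature argument \cite{Ku}.

\begin{lem}\label{lem:rectangle}
A non-elliptic web $W$ in a rectangle is either a product of \textsf{H}'s, or, read from one of its two ends, begins with some \textsf{H}'s followed by a \textsf{U} or a \textsf{Y}. In the first case, if the signs at the two ends agree then $W$ is the identity.
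\end{lem}

\begin{proof}
For a connected non-elliptic web in a disc, Euler's formula gives $\sum(3-n_f)\ge6$, summed over the faces touching the boundary. Suppose $W$ is not the identity. Take an innermost component attached to just one end or, if there is none, any component with a vertex. If this component is not a \textsf{U}, all its faces have $n_f\geq1$. At most two of its boundary faces fail to lie between adjacent endpoints of $W$, and these contribute at most $4$. So another has $n_f\le2$, and we have found a \textsf{Y} or an \textsf{H}. Strip off \textsf{H}'s and induct.

For the last claim, regard each \textsf{H} as a crossing of a $+$ strand with a $-$ strand. If the ends agree and there is a crossing, then some two strands cross twice. An innermost bigon between strands is a square face of $W$.
\end{proof}

\subsection{Foams and their values}

An \emph{abstract foam} is a compact $2$-complex in which three sheets meet along each singular curve, or \emph{seam}. Cutting along the seams leaves compact connected surfaces, the \emph{facets}. These are oriented so as to induce the same orientation on each seam, and they may carry dots. The sheets along a seam are cyclically ordered. For a foam embedded in an oriented $3$-manifold the order is given by the left-hand rule. We allow a closed seam to permute its sheets cyclically, as this can happen in $\Sigma\times I$.

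A foam $F$ from $u$ to $w$ has boundary $u\times0\cup P\times I\cup w\times1$. Let $d(f)$ be the number of dots on a facet $f$, and $a(f)$ the number of edges of $u$ and $w$ in $\partial f$. The degree of $F$ is
\begin{equation}\label{eq:degree}
\deg F=\chi(u)+\chi(w)-2\chi(F)+2\sum_f d(f)=\sum_f\bigl(a(f)-2\chi(f)+2d(f)\bigr).
\end{equation}
To see the second equality, suppose there are $m$ seam arcs. Then $\chi(u)+\chi(w)=|P|-m$, while $\chi(F)=\sum\chi(f)-2m$ and $\sum a(f)=|P|+3m$. Our sign is that of \cite{Kh}, opposite to that of \cite{MN}.

We need Khovanov's evaluation for closed abstract foams which may not embed in $S^3$. It is convenient to define it by a state sum, in the manner of Robert and Wagner \cite{RW}. Take variables $\xi_1,\xi_2,\xi_3$ of degree $2$, and choose $\nu_i$ with
\[
\nu_i^{-2}=-\prod_{j\ne i}(\xi_i-\xi_j),\qquad(\nu_1\nu_2\nu_3)^{-1}=\prod_{i<j}(\xi_j-\xi_i).
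\]
A \emph{colouring} $c$ labels facets by $1,2,3$ so that the three sheets at each seam get different labels. Let $s(c)$ count the seams at which the cyclic order of the labels is $1,3,2$, and put
\begin{equation}\label{eq:statesum}
\ev{F}_\xi=\sum_c(-1)^{s(c)}\prod_f\nu_{c(f)}^{\chi(f)}\,\xi_{c(f)}^{d(f)}.
\end{equation}

Here are the local relations of \cite{Kh}, with the names used in \cite{MN}.
\begin{itemize}
\item[(D)] Three dots on a facet give zero. So does a symmetric polynomial, without constant term, in the dots on the three sheets at a seam.
\item[(N)] Neck cutting: a cylinder is minus the sum of the three ways of putting two dots on a pair of discs.
\item[(B)] Bamboo: a cylinder with a disc across it is, up to sign, the difference of the two ways of putting one dot on a pair of discs.
\item[(T)] Tube: let $J$ be the foam which collapses a digon and then recreates it. Up to sign, $\text{digon}\times I$ is $J$ with a dot on its upper front half-disc, minus $J$ with a dot on its lower back half-disc.
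\item[(R)] Rocket: the boundary of $\text{square}\times I$ is the cube graph, and the three such foams bounding a given cube sum to zero.
\end{itemize}

\begin{lem}\label{lem:statesum}
These relations hold in \eqref{eq:statesum} separately for each colouring of the rest of the foam, up to terms whose coefficients are symmetric polynomials of positive degree. The sum $\ev F_\xi$ is a symmetric polynomial over $\Z$, homogeneous of degree $\deg F$.
\end{lem}

\begin{proof}
(D) is clear. Put $g(X)=\prod(X-\xi_i)$. The polynomial $-(g(X)-g(Y))/(X-Y)$ takes the value $\delta_{ij}\nu_i^{-2}$ at $(\xi_i,\xi_j)$, which gives (N). Relations (B) and (T) follow from
\[
\nu_i\nu_j(\xi_i-\xi_j)=\operatorname{sgn}(i,j,k)\,\nu_k .
\]
In both, the numbers of seams on the two sides differ by one, which accounts for the sign, and the dots kill the colourings that extend to only one side.

For (R), the cube has $24$ colourings. In six of them parallel edges have equal colours. The three foams then match sources to sinks by bijections of the same parity, so the three terms have equal signs, and the relation is $\nu_1^2+\nu_2^2+\nu_3^2=0$. Each of the other eighteen colourings extends to exactly two of the foams, with equal powers of the $\nu_i$. Two of the four seams in each of these have order $1,3,2$, and the two foams connect their ends differently. So the values of $s(c)$ differ by one, and the terms cancel.

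Finally, neck cutting reduces any colourable closed foam to dotted spheres and theta foams. Their values are zero or $\pm$ Schur polynomials.
\end{proof}

Write $\ev F\in\Z$ for the constant term of $\ev F_\xi$. It satisfies all five relations, and it is Khovanov's evaluation wherever that is defined. A sphere with two dots has value $-1$.

\subsection{The foam category}

An integer combination $x$ of foams embedded in a ball, with a common boundary web $\Theta$, is \emph{null} if $\ev{x\cup y}=0$ for every foam $y$ in the complementary ball of $S^3$. The objects of $\Foam(\Sigma)$ are webs. Its morphisms are integer combinations of foams embedded in $\Sigma\times I$, modulo isotopy rel boundary and null combinations in balls. The five relations hold in this category, and so does
\begin{itemize}
\item[(E)] A closed component lying in a ball may be replaced by its value.
\end{itemize}
Put $\Foam_S(\Sigma)=S\otimes\Foam(\Sigma)$. For the disc, with $6$ invertible in $S$, this is the category of \cite{MN}; see Appendix A there. The category $\Mat\,\Foam_S(\Sigma)$ consists of finite direct sums of shifted webs $q^nw$ and degree-preserving matrices. Its idempotent completion is $\Kar\,\Foam_S(\Sigma)$, and $K_0$ denotes the split Grothendieck group.

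Khovanov showed that (N), (T) and (R) lift the relations \eqref{eq:spider} to isomorphisms. So $w\mapsto[w]$ defines a surjection $\Sk(\Sigma)\to K_0(\Mat\,\Foam_S(\Sigma))$. The following is the `local kernel' argument of \cite[\S3.3]{MN}.

\begin{lem}\label{lem:kernel}
Every null combination is a consequence of (E), (N), (T) and (R). If $\Theta$ can be reduced to the empty web by removing digons and circles, then (R) isn't needed.
\end{lem}

\begin{proof}
Reducing $\Theta$ one face at a time, we can use (N), (T) and (R) to write the collar $\Theta\times I$ as a sum of foams $a_ib_i$ factoring through the empty web. Then $x=\sum\ev{b_ix}a_i=0$.
\end{proof}

\subsection{Spinning, exits and entrances}

Let $\Omega$ be a surface with marked boundary points. An endomorphism in $\Foam(\Omega)$ closes up to a combination of foams in $\Omega\times S^1$, and $ab$ has the same closure as $ba$. It follows that `spinning', $W\mapsto W\times S^1$, respects the relations \eqref{eq:spider} at $q=1$.

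In particular, spinning a web in a rectangle gives a degree zero foam between two families of parallel circles on $\Sigma$. At $q=1$, an \textsf{H} minus a pair of \textsf{U}'s is invertible, with an inverse of the same form. So equivalent webs are isomorphic, and every web is a direct sum of shifts of elements of $\B$.

\begin{defn}\label{def:order}
Write $u\prec w$ if $u$ is obtained from $w$, up to isotopies and swaps, by a non-empty sequence of the following moves:
\begin{itemize}
\item unzip an edge joining two vertices;
\item cap off a contractible circle;
\item fuse two adjacent parallel essential circles, by a spun \textsf{Y} or \textsf{U}.
\end{itemize}
\end{defn}

Each move lowers complexity, and the third can't occur in a disc. Removing a digon or smoothing a square is a sequence of unzips and a cap.

An \emph{exit} from a non-elliptic web $w$ is either the foam unzipping an edge, or a spun web acting on a family of parallel circles and consisting of some \textsf{H}'s followed by a \textsf{U} or a \textsf{Y}. The target of an exit is a sum of shifts of non-elliptic webs $u\prec w$. An \emph{entrance} is an exit turned upside down. A morphism $u\to w$ is \emph{old} if it is a sum of morphisms, each of which begins with an exit from $u$ or ends with an entrance to $w$.

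\section{Foams of non-positive degree}\label{sec:spanning}

In this section $\Sigma$ is not a sphere, so $M=\Sigma\times I$ is irreducible. Our aim is the following.

\begin{thm}\label{thm:spanning}
Let $u,w\in\B$. Every morphism $u\to w$ of negative degree is old. If $\Sigma$ is not a torus, then a morphism of degree zero is old when $u\ne w$, and is an old morphism plus a multiple of the identity when $u=w$.
\end{thm}

\begin{cor}\label{cor:closure}
If $\Omega$ is neither a sphere nor a torus, the closure of a degree zero endomorphism of any web in $\Omega$ is a combination of spun non-elliptic webs.
\end{cor}

\begin{proof}[Proof, given the theorem for $\Omega$]
By decomposing the web, we may assume it is in $\B$. An old endomorphism is a sum of composites $ab$, where $ba$ is an endomorphism of a web of smaller complexity. Now induct.
\end{proof}

\subsection{Gauss--Bonnet for foams}

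Call a foam \emph{flat} if it has no dots and each facet is a quadrilateral (a disc with $a(f)=2$), an annulus with $a(f)=0$, or a torus. Flat foams have degree zero.

\begin{lem}\label{lem:GB}
A foam between non-elliptic webs is a combination of foams of the same degree, each of which begins with an unzip, ends with a zip, has positive degree, or is flat.
\end{lem}

\begin{proof}
The only facets which can contribute negatively to \eqref{eq:degree} are spheres and discs with $a(f)\le1$. No disc facet is bounded by a circle of the source or target, since those circles are essential.

Suppose a disc facet is bounded by a closed seam. The foam is a relative $2$-cycle modulo $3$, and a seam which permutes its sheets can be pushed off so as to cross the foam exactly once. Such a seam is nonzero in the torsion-free group $H_1(M)$, so no multiple of it bounds a disc. Our disc therefore has a standard neighbourhood. Move its dots away by (D) and apply (B). This lowers the number of seams, so we can remove all such discs. Spheres lie in balls, and we remove them by (E).

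A disc with $a(f)=1$ is bounded by one edge and one seam arc. Once its dots are moved away, its neighbourhood is an unzip at the bottom or a zip at the top. If there is no such disc, all terms in \eqref{eq:degree} are non-negative, and they all vanish only if the foam is flat.
\end{proof}

\subsection{Flat foams}

We use the following results of Waldhausen \cite[\S3]{W}, for a compact orientable surface $Q\ne S^2$.
\begin{itemize}
\item[(W1)] An incompressible surface in $Q\times I$ whose boundary, possibly empty, lies in one end is parallel to a subsurface of that end.
\item[(W2)] Consider a disjoint system of incompressible annuli joining the two ends, and of discs meeting $\partial Q\times I$ in two vertical arcs. It can be made vertical by an isotopy fixing $Q\times0\cup\partial Q\times I$.
\item[(W3)] A homeomorphism of $Q\times I$ fixing $Q\times0\cup\partial Q\times I$ pointwise is isotopic rel boundary to a level-preserving one.
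\end{itemize}
Recall too that a compressible torus in an irreducible $3$-manifold bounds a solid torus or lies in a ball. We also need a fact about surfaces.

\begin{lem}\label{lem:rigid}
Suppose $\Sigma$ is not a torus and $w$ is non-elliptic. If an isotopy of $\Sigma$ rel boundary carries $w$ to itself as a set, then its trace on $w$ is isotopic rel boundary to $w\times I$.
\end{lem}

\begin{proof}
Let $h$ be the end of the isotopy. The identity component of $\operatorname{Diff}(\Sigma\text{ rel }\partial\Sigma)$ is contractible \cite{EE,ES}, so it's enough to join $h$ to the identity through maps preserving $w$.

Let $\Sigma'$ be a regular neighbourhood of $w\cup\partial\Sigma$ together with the complementary discs. We first arrange that $h$ is the identity on $\Sigma'$. On a component of $w$ meeting $\partial\Sigma$, the map $h$ fixes every edge, because it preserves cyclic orders. If $\Gamma$ is a closed component with vertices, then $\Sigma_\Gamma$ is essential with negative Euler characteristic, so it can't be isotoped off itself and $h(\Gamma)=\Gamma$. On $\Sigma_\Gamma$ we can isotope $h$, preserving $\Gamma$, to a periodic map. This map induces an inner automorphism of $\pi_1\Sigma_\Gamma$, since that subgroup is its own normalizer in $\pi_1\Sigma$. Hence it is the identity. Lastly, an essential circle is not isotopic to its reverse, so $h$ preserves the linear order on each family of parallel circles.

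Now $h$ is supported on an essential subsurface and is trivial in the mapping class group. By \cite[\S3.6]{FM}, it is isotopic rel $\Sigma'$ to a product of Dehn twists about curves of $\partial\Sigma'$, with total exponent zero in each isotopy class. Rotating the circles of $w$ cancels these twists.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:spanning}]
By Lemma \ref{lem:GB}, we need only consider a flat foam $F\colon u\to w$, with $\Sigma$ not a torus. A component $K$ of $F$ either consists of quadrilaterals, and is then an $I$-bundle over a graph, or has no quadrilaterals at all. Write $N(K)$ for its regular neighbourhood.

When $\Sigma$ is a disc, Step 1 below is immediate from (E) and Step 3 is empty. So we may prove that case first, and use Corollary \ref{cor:closure} for discs in the general case.

\emph{Step 1: closed components.} If $K$ is closed, $\partial N(K)$ consists of tori. These are compressible, so each bounds a compact region in the interior of $M$. Since $M$ is not closed, one of these regions contains $K$. If that region lies in a ball, we remove $K$ by (E). Otherwise it is a solid torus whose boundary misses $F$. The part of $F$ inside it is the closure of an endomorphism of a closed web in a disc, and so is an integer. Thus we may assume $F$ has no closed components.

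\emph{Step 2: $I$-bundles.} If $K$ consists of quadrilaterals, $N(K)$ is an $I$-bundle over a surface. Its frontier consists of annuli, and of discs as in (W2). By Lemma \ref{lem:euler}(a), the two boundary curves of an inessential frontier annulus bound disc faces. The annulus and these discs bound a ball missing $F$. Adding all such balls gives a larger $I$-bundle $N^+(K)$, whose frontier annuli are incompressible.

Suppose $K$ meets only one end of $M$. Then it misses $P\times I$, and by (W1) each frontier annulus cuts off a solid torus along that end. These solid tori and $N^+(K)$ don't reach the other end, so one of the solid tori contains $N^+(K)$. This puts some $\Sigma_\Gamma$ inside an annulus, contradicting Lemma \ref{lem:euler}(b). So $N^+(K)$ is a product running from bottom to top.

Apply (W2) to all frontier discs, and all frontier annuli joining the two ends, of the $N^+(K)$ and of the neighbourhoods of the remaining components. This changes $F$ by the trace of an isotopy, and cuts $M$ into pieces $Q\times I$. Each $N^+(K)$ is one of the pieces. After adjusting its product structure near the frontier, (W3) shows that $K$ is the trace of an isotopy.

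\emph{Step 3: components made of annuli.} Let $K$ be such a component, lying in the piece $Q\times I$. The frontier of $N(K)$ in this piece consists of tori, and of incompressible annuli with both boundary curves at the same end. The tori bound regions in the interior, and the annuli cut off solid tori by (W1). Either one of these solid tori contains $K$, or $N(K)$ and all these regions fill $Q\times I$. In the second case $Q$ is a union of annuli, and so is an annulus.

In both cases $K$ lies in a solid torus of the form $\text{rectangle}\times S^1$, whose frontier misses $F$ and which meets $u$ and $w$ only in parallel circles. By Corollary \ref{cor:closure}, we may replace the part of $F$ inside it by a spun non-elliptic web $W$. By Lemma \ref{lem:rectangle}, the resulting foam is old unless $W$ is a product of \textsf{H}'s, and that is only possible in the second case.

\emph{Step 4.} What remains is a collection of spun non-elliptic products of \textsf{H}'s, in disjoint annuli, followed by the trace of an isotopy. So $u$ and $w$ are equivalent, which means $u=w$. The isotopy carries $w$ to itself as a set, so its trace is a product by Lemma \ref{lem:rigid}. Each $W$ then has the same signs at both ends, and is the identity by Lemma \ref{lem:rectangle}.
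\end{proof}

\section{The identity survives}\label{sec:identity}

Theorem \ref{thm:spanning} is an upper bound. Here is the matching lower bound.

\begin{thm}\label{thm:functional}
Let $w$ be a non-elliptic web on $\Sigma\ne S^2$, and let $p$ be a prime. There is an additive map $\eps\colon\End(w)\to\Z/p$ with $\eps(1_w)=\pm1$, which vanishes on every degree zero morphism factoring through a web of smaller complexity.
\end{thm}

\subsection{Straight foams}

In this subsection we forget the surface. Let $w$ be a web with no cycles of length less than six; vertexless circles are allowed. Call an abstract foam $F\colon w\to w$ \emph{straight} if, for every edge $e$ of $w$, some facet $f_e$ has a boundary component containing $e\times0$, $e\times1$, and no other edges. The seam arcs of a straight foam join $v\times0$ to $v\times1$, for the vertices $v$ of $w$.

Cut a straight foam along its seam arcs, so that its boundary becomes a union of circles. Cap the circle coming from each edge, and each circle of $w\times1$, by a disc with two dots. Cap each circle of $w\times0$ by an undotted disc. Let $\eps_w(F)$ be the value of this closed foam, and put $\eps_w(F)=0$ if $F$ is not straight. Then $\eps_w(w\times I)=\pm1$.

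\begin{prop}\label{prop:straight}
If $x$ is null, and $E$ is any abstract foam completing $x$ to a combination of foams from $w$ to $w$, then $\eps_w(x\cup E)=0$.
\end{prop}

\begin{proof}
Call the facets $f_e$ \emph{special}. If $\eps_w(F)\neq0$, then:
\begin{enumerate}
\item[(i)] the special facets are distinct for distinct edges, and carry no dots;
\item[(ii)] the three sheets along any seam lie in three different facets;
\item[(iii)] a closed seam touches at most one special facet.
\end{enumerate}
Here (i) holds because three dots give zero. For seam arcs (ii) follows from (i), and for closed seams it follows from the existence of a colouring. Finally (iii) holds because, by (D), a total of four dots on the sheets at a seam gives zero.

Neck cutting along any curve in a facet doesn't affect straightness. So $\eps_w$ respects it, and also respects (E) and (D). We may therefore assume that $E$ has no closed seams and that its facets are discs. By Lemma \ref{lem:kernel} it remains to check (T) and (R), for all $E$. Let $\Theta$ be the boundary of $x$.

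\emph{A preliminary case.} Suppose that $\Theta$ is a theta graph, perhaps with an extra circle. Each foam in $x$ has one seam arc. The regions of the ball are graded by $\Z/3$, with the three regions along a seam in different degrees. So each sheet along this arc joins an edge of $\Theta$ to itself. Neck cutting now turns $x$ into a polynomial in the dots on the standard foam bounding $\Theta$. The theta and sphere pairings are nondegenerate modulo (D), so a null $x$ vanishes by (D). This proves the proposition for such $\Theta$.

\emph{Bigons.} Now let $x$ be (T) or (R). Call a seam arc of $E$ with both ends on $\Theta$ a \emph{handle}, and a facet of $E$ bounded by one handle and one edge of $\Theta$ a \emph{bigon}. A neighbourhood of a bigon is an unzip, possibly dotted. It is the planar unzip, because cyclic orders are constant along the handle. Moving it from $E$ into the ball replaces $x$ by a null combination bounding the unzipped web.

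For (T), the unzipped web is covered by the preliminary case. For (R), the unzipped cube can be reduced by removing digons and a circle, so it is covered by Lemma \ref{lem:kernel} once we know (T). We may thus assume that $E$ has no bigons.

Suppose that $y$ is one of the foams in $x$ and that $\eps_w(y\cup E)\ne0$. We claim:
\begin{itemize}
\item[$(*)$] no handle joins a seam of $y$ to itself, or to another seam with which it shares a facet of $y$.
\end{itemize}
Indeed, every seam of $y$ lies on a facet with just one other side, an edge of $\Theta$ joining the two ends of the seam. A facet shared by two seams is a quadrilateral, whose other two sides each join the source end of one seam to the sink end of the other. So a handle as in $(*)$ has the same endpoints as an edge of such a facet. By (ii) the handle carries that facet to itself, and so it forms a bigon with that edge.

\emph{The tube relation.} In each term the two seams share a facet. If the term is nonzero, $(*)$ says there are no handles, so the two seams lie on the seam arcs of two different vertices of $w$. For $y=\text{digon}\times I$, the two shared facets then give two edges joining these vertices, which is impossible. In the other two terms, a special facet carries a dot. So all three terms vanish.

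\emph{The rocket relation.} Suppose first that no seam of $E$ joins $\Theta$ to $w\times\{0,1\}$. Then the seam arcs avoid the ball, so all or none of the three terms are straight, and the relation follows from Lemma \ref{lem:statesum}.

Otherwise we show that all three terms vanish. Let $s_1,\dots,s_4$ be the seams of a nonzero term, in order around the square. By $(*)$, a handle can only join $s_i$ to $s_{i+2}$. Suppose $s_2$, say, lies on a closed seam. Then $s_4$ lies on it too. At least one of $s_1,s_3$ lies on a seam arc, and hence both do. But then $s_2$ touches two special facets, contradicting (iii).

So each $s_i$ lies on the seam arc of a vertex $v_i$, and $v_i\ne v_{i+1}$ by $(*)$. The facet between $s_i$ and $s_{i+1}$ is special, and by (i) it belongs to an edge $e_i$ joining $v_i$ to $v_{i+1}$. By (ii), $e_i\ne e_{i+1}$. This is a closed non-backtracking walk of length four in $w$, which is impossible.
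\end{proof}

\subsection{\dots and what to do about short cycles}

A non-elliptic web on a surface may have essential cycles of length two or four. We can unwrap these in a finite cover. Lifting foams to a cover doesn't respect linear relations, but the orbit counting familiar from Smith theory repairs this modulo $p$.

\begin{proof}[Proof of Theorem \ref{thm:functional}]
The group $\pi_1\Sigma$ is residually free \cite{Ba}, and hence residually a finite $p$-group. By Lemma \ref{lem:euler}(a), there is a regular cover $\tilde\Sigma$, with deck group a finite $p$-group $G$, in which the preimage $\tilde w$ has no cycles of length less than six. For any such cover, put
\[
\eps(F)=\eps_{\tilde w}(\tilde F)\bmod p
\]
on single foams, and extend additively.

Let $\sum_i m_iy_i$ be null in a ball in $\Sigma\times I$, and let $E$ be a foam outside that ball. The lifts of the ball are indexed by $G$. For a function $\varphi$ from $G$ to the set of indices, let $F_\varphi$ be $\tilde E$ with $y_{\varphi(g)}$ placed in the lift $g$. By Proposition \ref{prop:straight},
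\[
\sum_\varphi\Bigl(\prod_{g\in G}m_{\varphi(g)}\Bigr)\eps_{\tilde w}(F_\varphi)=0 .
\]
The summand is unchanged when $\varphi$ is translated by $G$, and the orbit of a non-constant $\varphi$ has size divisible by $p$. As $m_i^{|G|}\equiv m_i$, the constant functions give $\sum_i m_i\,\eps(y_i\cup E)=0$. So $\eps$ is well defined on $\End(w)$, and $\eps(1_w)=\pm1$.

A foam passing through a web with fewer vertices doesn't lift to a straight foam. It remains to consider a degree zero composite $F_2F_1$ through a non-elliptic web with as many vertices as $w$, but fewer circles. By Lemma \ref{lem:GB} we may assume that both factors are flat.

Some component $K$ of $F_1$ made of annuli has more boundary circles at the bottom than at the top. All these circles are freely homotopic up to orientation, so they have the same number of lifts. Thus $\tilde K$ is a degree zero foam from $a$ circles to $b<a$ circles. Capping its bottom by undotted discs gives a foam of degree $-2a$. By neck cutting, this is a combination of unions of $b$ dotted discs, all of which have degree at least $-2b$. So it is zero, and $\eps(F_2F_1)=0$.
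\end{proof}

\section{Decategorification}\label{sec:decat}

\subsection{The Grothendieck groups}

For $w\in\B$, define a commutative ring $R_w$ as follows.
\[
\begin{array}{lll}
\Sigma&w&R_w\\ \hline
\text{neither }S^2\text{ nor }T^2&\text{any}&\Z\\
T^2&\text{a honeycomb, or circles in both directions}&\Z[x^{\pm1},y^{\pm1}]\\
T^2&\text{circles in just one direction}&\Z[x^{\pm1},y]\\
T^2&\emptyset&\Z[x,y]\\
S^2&\emptyset&\Z[\Z/3]
\end{array}
\]
By Lemma \ref{lem:euler} there are no other cases.

\begin{thm}\label{thm:main}
Let $\Sigma$ be a compact connected oriented surface with marked boundary points, and let $S$ be a nonzero commutative ring.
\begin{enumerate}
\item[(a)] The map $\Sk(\Sigma)\to K_0(\Mat\,\Foam_S(\Sigma))$ is an isomorphism.
\item[(b)] There is an isomorphism
\[
K_0(\Kar\,\Foam_S(\Sigma))\cong\bigoplus_{w\in\B}K_0(S\otimes R_w)[q^{\pm1}]
\]
taking $[w]$ to the free module of rank one in the summand $w$.
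\item[(c)] In particular $K_0(\Kar\,\Foam_S(\Sigma))\cong K_0(S)\otimes\Sk(\Sigma)$ if $\Sigma$ is neither a sphere nor a torus, and also if $\Sigma$ is a torus and $S$ is regular noetherian.
\end{enumerate}
\end{thm}

All the topology needed is contained in the next statement. We write $\End^0$ for endomorphisms of degree zero.

\begin{prop}\label{prop:top}
Let $u,w\in\B$ have the same complexity. Work in $\Foam(\Sigma)$ modulo the ideal generated by webs of smaller complexity.
\begin{enumerate}
\item[(a)] $\Hom(u,w)$ is concentrated in non-negative degrees, or in non-positive degrees if $\Sigma$ is a sphere. It vanishes in degree zero unless $u=w$.
\item[(b)] The degree zero endomorphism ring of $w$ is $R_w$, and the quotient map $\End^0(w)\to R_w$ has a section which is a ring homomorphism.
\end{enumerate}
\end{prop}

\begin{proof}
The sphere and the torus are treated in \S\ref{sec:calc}. For other surfaces, Theorem \ref{thm:spanning} gives (a), and shows that the ring in (b) is a quotient of $\Z$. By Theorem \ref{thm:functional}, this quotient maps onto $\Z/p$ for every prime $p$, so it is $\Z$.
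\end{proof}

Tensor products are right exact, so the proposition holds over $S$ too, with $S\otimes R_w$ in place of $R_w$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Through the section, an idempotent matrix over $S\otimes R_w$ defines a summand of a sum of copies of $w$. This gives a map $\Phi$ from the right side of (b) to the left. We prove it is an isomorphism by induction on complexity, using that $K_0$ commutes with increasing unions.

Fix $\kappa$. Let $\mathcal C$ be the full subcategory of the Karoubi envelope generated, under sums, shifts and summands, by webs of complexity at most $\kappa$. Define $\mathcal C'$ in the same way using complexity less than $\kappa$. Let $\mathcal D$ be the idempotent completion of $\mathcal C$ modulo morphisms factoring through $\mathcal C'$.

Let $Z$ be a finite sum of shifts of elements of $\B$ of complexity $\kappa$, sorted by shift. By Proposition \ref{prop:top}, $\End_{\mathcal D}(Z)$ is block triangular, and its diagonal blocks are products of matrix rings over the rings $S\otimes R_w$. This has two consequences. First, every idempotent is conjugate to its diagonal part. So every object of $\mathcal D$ comes from the sections, and $\Phi$ identifies $K_0(\mathcal D)$ with the summands of complexity $\kappa$ in (b). Second, every automorphism of $Z$ in $\mathcal D$ lifts to one in $\mathcal C$: lift it to a triangular matrix, using the sections on the diagonal.

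It now suffices to show that
\[
0\longrightarrow K_0(\mathcal C')\longrightarrow K_0(\mathcal C)\longrightarrow K_0(\mathcal D)
\]
is exact.

For exactness in the middle, suppose $X,Y\in\mathcal C$ become isomorphic in $\mathcal D$. Lift an isomorphism and its inverse to $f\colon X\to Y$ and $g\colon Y\to X$. Then $gf+ab=1_X$ for some $b\colon X\to L$ and $a\colon L\to X$ with $L\in\mathcal C'$. So $(f,b)\colon X\to Y\oplus L$ is a split inclusion. It is an isomorphism in $\mathcal D$, so the identity of its complement $X'$ factors through $\mathcal C'$, and hence $X'\in\mathcal C'$. Thus $[X]-[Y]=[L]-[X']$ comes from $K_0(\mathcal C')$.

For injectivity, suppose we have an isomorphism $X\oplus Z\to Y\oplus Z$ with $X,Y\in\mathcal C'$. Enlarging $Z$, and absorbing summands into $X$ and $Y$, we may assume that $Z$ is as above. The entry $Z\to Z$ of the isomorphism is invertible in $\mathcal D$. After composing with a lifted automorphism, it has the form $1+ab$, where $ab$ factors through some $L\in\mathcal C'$. Add the identity of $L$ to the isomorphism. A column operation by $b$ and a row operation by $-a$ change the entry $Z\to Z$ to $1$. Gaussian elimination now gives $X\oplus L\cong Y\oplus L$, as required. This proves (b).

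The elements of $\B$ span $\Sk(\Sigma)$, and by (b) their classes are linearly independent over $\Z[q^{\pm1}]$. This proves (a). For (c), recall that adjoining polynomial or Laurent variables to a regular noetherian ring doesn't change $K_0$ \cite[Chapter II, \S7]{We}.
\end{proof}

\begin{rem}
We did not use the theorem of Sikora and Westbury \cite{SW} that $\B$ is a basis of $\Sk(\Sigma)$. It follows from the proof.
\end{rem}

\subsection{The Karoubi envelope over a field}

\begin{thm}\label{thm:karoubi}
Let $k$ be any field, and suppose $\Sigma$ is neither a sphere nor a torus. There are indecomposable objects $b_w$ of $\Kar\,\Foam_k(\Sigma)$, for $w\in\B$, such that every object is uniquely a finite direct sum of the objects $q^nb_w$. Moreover
\[
w\cong b_w\oplus\bigoplus_i q^{n_i}b_{u_i}\qquad\text{with every }u_i\prec w .
\]
\end{thm}

\begin{proof}
We don't know that morphism spaces are finite dimensional, so even the existence of a finite decomposition needs an argument. We induct on complexity, proving also that $\End^0(b_w)$ is local, with residue field $k$, and that its radical consists of the maps factoring through smaller complexity.

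For $u$ of smaller complexity than $w$, let $m_{u,n}(X)$ be the rank of the composition pairing on degree-preserving maps
\[
\Hom(q^nb_u,X)\times\Hom(X,q^nb_u)\longrightarrow\End^0(b_u)/\mathrm{rad}=k .
\]
It is additive in $X$. When $X$ is a sum of indecomposables already constructed, it is the multiplicity of $q^nb_u$.

The web $w$ has finitely many edges and circles, and webs in a rectangle with given boundary span a finitely generated group \cite{Ku}. So there is a finite direct sum $L\to w$ of suitably shifted entrances through which every entrance factors. Similarly there is a finite sum of exits $w\to L'$. By induction, $L$ and $L'$ are finite sums of shifts of objects $b_u$ with $u\prec w$.

For each $n$, one of the two spaces in the pairing for $X=w$ consists of combinations of foams of non-positive degree. Suppose it is the first. Since $b_u$ is a summand of $u$, Theorem \ref{thm:spanning} writes each element of that space as a sum of two maps. One factors through the targets of exits from $u$, and so pairs to zero with everything. The other factors through $L\to w$. Hence $m_{u,n}(w)\le m_{u,n}(L)$. If it is the second space, then likewise $m_{u,n}(w)\le m_{u,n}(L')$.

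So only finitely many summands $q^nb_u$ can be split off $w$, and all of them have $u\prec w$. Split off as many as possible, and call the remainder $b_w$. By Proposition \ref{prop:top}, $\End^0(b_w)$ modulo the maps factoring through smaller complexity is $k$. Write such a map as $\alpha\beta$, with $\beta\colon b_w\to X$ and $X$ a finite sum of earlier indecomposables. No matrix entry of $\beta\alpha$ is invertible, since $b_w$ has no summand in common with $X$. So $\beta\alpha$ lies in the radical of $\End^0(X)$. Then $1-\beta\alpha$ is invertible, and hence so is $1-\alpha\beta$. Thus $\End^0(b_w)$ is local, with the stated radical.

The objects $q^nb_w$ are pairwise non-isomorphic by Proposition \ref{prop:top}. The Krull--Schmidt theorem finishes the proof.
\end{proof}

\begin{cor}
For each field $k$, the classes $[b_w]$ form a basis of $\Sk(\Sigma)$. It is permuted by the orientation-preserving diffeomorphisms of $(\Sigma,P)$, and every web expands in it with coefficients in $\mathbb N[q^{\pm1}]$. The transition matrix from the non-elliptic basis is unitriangular for $\prec$.
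\end{cor}

\begin{proof}
A diffeomorphism induces an equivalence of categories which preserves complexity, and $b_w$ is the only indecomposable summand of $w$ not occurring in smaller complexity. The rest follows from Theorems \ref{thm:main} and \ref{thm:karoubi}.
\end{proof}

For the disc and $k=\mathbb C$, the indecomposables give the dual canonical basis \cite[Theorem 5.31]{MPT}. So the dual canonical vector labelled by $u$ can occur in the web $w$ only if $u$ is obtained from $w$ by unzips and caps.

\section{Calculations}\label{sec:calc}

It remains to prove Proposition \ref{prop:top} for the torus and the sphere.

\subsection{The torus}

Lemma \ref{lem:GB} disposes of negative degrees, and reduces degree zero to flat foams.

\subsubsection{Honeycombs}

Let $u$ and $w$ be honeycombs. In Step 2 of the proof of Theorem \ref{thm:spanning}, all frontier annuli are now inessential, so $N^+(K)=M$. Any other components are closed and lie in the added balls, so we can evaluate them. By (W3), $K$ is the trace of an isotopy, and so $u=w$.

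Give the torus the flat metric in which the faces of $w$ are regular hexagons. Let $\Lambda\cong\Z^2$ be the group of translations of the plane preserving the lifted web. The end of our isotopy can be moved, preserving $w$, to an isometry homotopic to the identity, which is a translation. The identity component of $\operatorname{Diff}(T^2)$ deformation retracts to the translations \cite{EE}. So $K$ is the trace $t_\lambda$ of a straight translation by some $\lambda\in\Lambda$. This gives a ring map $\Z[\Lambda]\to\End^0(w)$ which is onto modulo smaller complexity.

Suppose a nontrivial sum $\sum m_\lambda t_\lambda$ factors through smaller complexity. After composing with a translation, we may assume $m_0\ne0$. Take $p$ large, and define $\eps$ using the cover corresponding to $p\,\pi_1T^2$. The lift of $t_\lambda$ is straight only if $\lambda\in p\,\pi_1T^2$. So $\eps$ takes the value $\pm m_0\ne0$ on our sum, a contradiction. Hence the ring is $\Z[\Lambda]\cong R_w$.

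\subsubsection{Circles}

Let $u$ and $w$ each consist of $n$ parallel circles. If their slopes differ, no component of a flat foam meets both ends of $M$. Consider a neighbourhood of the bottom together with the components meeting it. Its frontier consists of tori, and one of them is homologically nontrivial, hence incompressible. By (W1) that torus is a level, so the foam factors through the empty web.

If the slopes agree, or $n=0$, write $M=\Omega\times S^1$ with $\Omega$ an annulus and with the circles as fibres. By Corollary \ref{cor:closure}, degree zero morphisms are spanned by spun non-elliptic webs $W\subset\Omega$. We may discard $W$ if it is \emph{thin}, meaning that some core circle of $\Omega$ meets it in fewer than $n$ points. A \emph{zigzag} is a cycle of length $2n$ around the core, with legs going alternately to the two ends of $\Omega$.

\begin{lem}
If $n>0$ and $W$ is not thin, then $W$ is a product of rotations, \textsf{H}'s and zigzags.
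\end{lem}

\begin{proof}
If an arc across $\Omega$ misses $W$, use Lemma \ref{lem:rectangle}. Suppose there is no such arc. Every component meets both ends, as $W$ is not thin, so $W$ is connected and its faces are discs. Euler's formula gives
\[
\sum_{\text{boundary faces}}(3-n_f)=\sum_{\text{interior faces}}(n_f-6)\ge0 .
\]
A \textsf{Y} would make $W$ thin. So either there is an \textsf{H} at one end, or every boundary face has three corners. In the second case the faces at one end are bounded by a zigzag. Strip off the \textsf{H} or the zigzag, and induct.
\end{proof}

These factors preserve the number of points of each sign, so we may take $u=w$. An \textsf{H} needs both signs to be present, and a zigzag needs all signs to be equal. We get the following spanning sets.
\begin{itemize}
\item If both signs occur, there is one web $h_{ij}$ for each $(i,j)\in\Z^2$. In it the $+$ strands advance $i$ places, the $-$ strands advance $j$ places, and they cross by \textsf{H}'s without bigons.
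\item If one sign occurs, say $+$, we have the webs $\rho^i\zeta^j$ for $i\in\Z$ and $j\ge0$. Here $\rho$ is rotation by one place and $\zeta$ is a zigzag.
\item If $n=0$, we have the unions of $i$ core circles in one direction and $j$ in the other.
\end{itemize}

To see that these are independent, take variables with $z_1z_2z_3=1$, and a point $o\in T^2\setminus w$. Colour the circles of $w$ by $1$ or $3$ according as their sign is $+$ or $-$. For a foam $F\colon w\to w$, let $\psi(F)$ be the sum \eqref{eq:statesum} over colourings extending this one at both ends, with each term multiplied by $\prod z_i^{l_i}$. Here $l_i$ is the intersection number of $o\times I$ with the facets of colour $i$. Passing a seam across $o\times I$ changes all three $l_i$ equally, so $\psi$ is an isotopy invariant.

Any ball can be moved off $o\times I$, so $\psi$ satisfies the relations as in Lemma \ref{lem:statesum}, and (B) holds exactly. If $\deg F<0$, then after the bamboo moves in Lemma \ref{lem:GB}, every term contains a sphere with at most one dot. So $\psi(F)=0$. In degree zero, the correction terms to the relations are multiples of foams of negative degree, and so they vanish. By Lemma \ref{lem:kernel}, $\psi$ is well defined on $\End^0(w)$.

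In a coloured foam, the facets of colour $1$ minus those of colour $3$ form a relative cycle. Its class at each level is the same element of $H_1(T^2)$, which for our boundary colouring is $n$ times a primitive class. No coloured family of fewer than $n$ circles has this class, and neither does any other colouring of $w$. So $\psi$ is a ring homomorphism, and it kills everything factoring through smaller complexity.

With a suitable direction of rotation we find
\[
\psi(h_{ij})=\pm z_1^iz_3^{-j},\qquad\psi(\rho)=z_1,\qquad\psi(\zeta)=\pm z_1^{r}(z_2+z_3)\ \text{ for some }r .
\]
The two core circles go to $\sum z_i$ and $\sum z_i^{-1}$. In each case the spanning set has linearly independent image. The three rings are therefore
\[
\Z[z_1^{\pm1},z_3^{\pm1}],\qquad\Z\bigl[z_1^{\pm1},\textstyle\sum z_i\bigr],\qquad\Z\bigl[\textstyle\sum z_i,\sum z_i^{-1}\bigr],
\]
as claimed.

For the section, recall that a tangle in the thickened annulus defines a combination of webs \cite{Ku}, and that at $q=1$ over- and under-crossings agree. Consider the operations of taking a chosen $+$ strand once around the annulus, doing the same with a chosen $-$ strand, and adding an oriented core circle. These commute, and the first two are invertible. In the state sum a crossing simply exchanges two colours, so their values are $z_1$, $z_3^{-1}$ and $\sum z_i^{\pm1}$. They lift the generators above.

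\subsection{The sphere}

Here $\B=\{\emptyset\}$. Choose $o\in S^2$ so that $o\times I$ is transverse to a given closed foam. The complement of a thin tube around this arc is a ball, whose boundary meets the foam in parallel circles. Neck cutting in that ball writes the foam as a combination of unions of level spheres, each with at most two dots. So $\End(\emptyset)$ lies in non-positive degrees. Its degree zero part is generated by the two oriented level spheres $x,\bar x$ with two dots.

An inessential sphere with two dots can be drawn as two oppositely oriented level spheres joined by a neck. Cutting the neck gives $x\bar x=\bar xx=1$.

Next take a theta foam with $0$, $1$ and $2$ dots on its facets. Place it so that its seam is a small circle around $o\times I$ and its three discs run over the rest of the sphere. It lies in a ball, so it equals $\pm1$. Neck cutting in a wider tube around $o\times I$ shows that it is also an integer multiple of $x^3$. Evaluation of the underlying abstract foam is a ring map $\End(\emptyset)\to\Z$ sending $x$ to $-1$, so $x^3=-1$.

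The elements $1,x,x^2$ have infinite additive order, by the same evaluation. They represent different classes in $H_2(S^2\times I;\Z/3)$, and the relations preserve this class, so they are independent. Hence $\End^0(\emptyset)=\Z[x]/(x^3+1)\cong\Z[\Z/3]$. This completes the proof of Proposition \ref{prop:top}.

\appendix
\section{How this compares with earlier work}

For the disc, Theorem \ref{thm:main}(a) is due to Morrison and Nieh, who assume $6$ is invertible. In \cite[\S5.3]{MN} they ask for a proof inside the cobordism category, and ours is one. Part (c) for the disc in characteristic zero is in \cite{MPT,R1}. Triangularity for the lexicographic order goes back to Khovanov and Kuperberg \cite{KK}, and is reflected in Tubbenhauer's cellular basis \cite{T}. Robert \cite{R2} constructs explicit summands of webs by unzipping along `red graphs'. Theorem \ref{thm:karoubi} says that in the disc every summand, in every characteristic, is labelled by a web reached by unzips and caps. Closures of foams are used in \cite{R1}.

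On surfaces, the closest work is \cite{QW}, for $\mathfrak{gl}_2$. A non-negative grading, the description of degree zero foams as spun webs, and the exceptional roles of the sphere and torus all appear there. The reduction to incompressible surfaces appears earlier in \cite{AF}. The difference for $\su$ is that non-elliptic webs have vertices and admit morphisms of negative degree \cite[\S5.3]{MN}. So the grading is non-negative only modulo simpler webs, and we need \S\ref{sec:identity} to see that this quotient doesn't collapse.

The second conjecture of \cite[\S5.5]{MN} says that in the disc the $[b_w]$ form the dual canonical basis. This is true in characteristic zero \cite{MPT}. It fails in every positive characteristic, by the examples of Goertzen, Lacabanne, Tubbenhauer and Vaz \cite[Theorem 1B.1]{GLTV}, so our basis really does depend on the field.

We leave two questions open for a general surface in characteristic zero. One is whether all morphisms between distinct objects $b_w$ have positive degree. The other is whether, for $P=\emptyset$ and with the usual sign normalization, the $[b_w]$ have positive structure constants in the skein algebra.

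\begin{thebibliography}{GLTV}

\bibitem[AF]{AF} M. Asaeda, C. Frohman, \emph{A note on the Bar-Natan skein module}, Internat. J. Math. 18 (2007).

\bibitem[Ba]{Ba} G. Baumslag, \emph{On generalised free products}, Math. Z. 78 (1962).

\bibitem[EE]{EE} C. Earle, J. Eells, \emph{A fibre bundle description of Teichm\"uller theory}, J. Differential Geom. 3 (1969).

\bibitem[ES]{ES} C. Earle, A. Schatz, \emph{Teichm\"uller theory for surfaces with boundary}, J. Differential Geom. 4 (1970).

\bibitem[FM]{FM} B. Farb, D. Margalit, \emph{A primer on mapping class groups}, Princeton University Press (2012).

\bibitem[GLTV]{GLTV} T. Goertzen, A. Lacabanne, D. Tubbenhauer, P. Vaz, \emph{Hexagonal webs, Schubert torsion and Kazhdan--Lusztig coefficients}, arXiv:2612.26103.

\bibitem[Kh]{Kh} M. Khovanov, \emph{sl(3) link homology}, Algebr. Geom. Topol. 4 (2004).

\bibitem[KK]{KK} M. Khovanov, G. Kuperberg, \emph{Web bases for sl(3) are not dual canonical}, Pacific J. Math. 188 (1999).

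\bibitem[Ku]{Ku} G. Kuperberg, \emph{Spiders for rank 2 Lie algebras}, Comm. Math. Phys. 180 (1996).

\bibitem[MPT]{MPT} M. Mackaay, W. Pan, D. Tubbenhauer, \emph{The $\mathfrak{sl}_3$-web algebra}, Math. Z. 277 (2014), arXiv:1206.2118.

\bibitem[MN]{MN} K. Morrison, A. Nieh, \emph{On Khovanov's cobordism theory for $\su$ knot homology}, J. Knot Theory Ramifications 17 (2008), arXiv:math/0612754.

\bibitem[QW]{QW} H. Queffelec, P. Wedrich, \emph{Khovanov homology and categorification of skein modules}, Quantum Topol. 12 (2021), arXiv:1806.03416.

\bibitem[R1]{R1} L.-H. Robert, \emph{Grothendieck groups of the Khovanov--Kuperberg algebras}, arXiv:1312.1122.

\bibitem[R2]{R2} L.-H. Robert, \emph{A characterization of indecomposable web modules over Khovanov--Kuperberg algebras}, Algebr. Geom. Topol. 15 (2015), arXiv:1309.2793.

\bibitem[RW]{RW} L.-H. Robert, E. Wagner, \emph{A closed formula for the evaluation of foams}, Quantum Topol. 11 (2020).

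\bibitem[SW]{SW} A. Sikora, B. Westbury, \emph{Confluence theory for graphs}, Algebr. Geom. Topol. 7 (2007).

\bibitem[T]{T} D. Tubbenhauer, \emph{$\mathfrak{sl}_3$-web bases, intermediate crystal bases and categorification}, arXiv:1310.2779.

\bibitem[W]{W} F. Waldhausen, \emph{On irreducible 3-manifolds which are sufficiently large}, Ann. of Math. 87 (1968).

\bibitem[We]{We} C. Weibel, \emph{The $K$-book}, American Mathematical Society (2013).

\end{thebibliography}

\end{document}
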